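\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Large self-similar solutions of the two-dimensional Euler equations:\\
a short proof by truncating the vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choi proved that for $0<a<1$ every $C^1$, divergence-free,
$(-a)$-homogeneous planar vector field is the initial datum of a
self-similar Euler flow with renormalized vorticity. Hou, Qin, Song and
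Zhang gave a Lagrangian proof that allows rougher data. We give a short
proof of the full theorem for the rougher data. We truncate the
\emph{values} of the transported vorticity before applying the
Biot--Savart law. The approximate profiles then satisfy an equation with
the exact Euler nonlinearity and an error of order zero, and the limit is
immediate. The proof needs no viscosity, no flows of rough vector fields,
and no symmetrization of the nonlinear term.
\end{abstract}

\section{Introduction}

\subsection{The theorem}

Throughout,
\[
0<a<1,\qquad \alpha=1+a,\qquad p=\frac2\alpha\in(1,2),\qquad q=\frac2a,
\qquad K(x)=\frac{x^\perp}{2\pi|x|^2},
\]
where $x^\perp=(-x_2,x_1)$. We write
$\norm f_{L^{s,\infty}}=\sup_{\lambda>0}\lambda|\{|f|>\lambda\}|^{1/s}$.
Function spaces are over $\R^2$ unless stated otherwise.

We use the notions of solution of \cite{Choi}. A divergence-free field
$u\in L^2_\loc([0,\infty)\times\R^2)$ is a \emph{weak solution of the Euler
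equations} with datum $u_0$ if
\begin{equation}\label{eq:weakEuler}
\int_0^\infty\!\!\int\bigl(u\cdot\partial_t\varphi
 +(u\otimes u):\nabla\varphi\bigr)\,dx\,dt+\int u_0\cdot\varphi(0)\,dx=0
\end{equation}
for all divergence-free $\varphi\in C_c^\infty([0,\infty)\times\R^2;\R^2)$.
A bounded function $g$ is a \emph{weak solution of the transport equation}
with divergence-free drift $b$ and datum $g_0$ if
\begin{equation}\label{eq:transport}
\int_0^\infty\!\!\int g\,(\partial_t\psi+b\cdot\nabla\psi)\,dx\,dt
 +\int g_0\,\psi(0)\,dx=0
\end{equation}
for all $\psi\in C_c^\infty([0,\infty)\times\R^2)$. A measurable function
$\theta$ is a \emph{renormalized solution} with datum $\theta_0$ if
$\beta(\theta)$ is a weak solution with datum $\beta(\theta_0)$ for every
bounded $\beta\in C^1(\R)$.

\begin{theorem}\label{thm:main}
Let $\omega_0(x)=|x|^{-\alpha}h(x/|x|)$ with $h\in L^p(\Sph^1)$, and let
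$u_0=K*\omega_0$. In particular, $u_0$ may be any divergence-free field
$|x|^{-a}\overline u_0(x/|x|)$ with $\overline u_0\in C^1(\Sph^1;\R^2)$.
There are $U$ and $P$ with the following properties.
\begin{enumerate}
\item[(a)] $U\in L^{q,\infty}$, $\nabla U\in L^{p,\infty}$,
$P\in L^{1/a,\infty}$, and, in distributions on $\R^2$,
\begin{equation}\label{eq:profile}
-\frac1\alpha\bigl(aU+y\cdot\nabla U\bigr)+\diver(U\otimes U)+\nabla P=0,
\qquad \diver U=0.
\end{equation}
\item[(b)] Put $\Omega=\curl U$ and, for $t>0$,
\[
u(t,x)=t^{-a/\alpha}U(t^{-1/\alpha}x),\qquad
\omega(t,x)=t^{-1}\Omega(t^{-1/\alpha}x).
\]
Then $u$ is a weak solution of the Euler equations with datum $u_0$ and
pressure $t^{-2a/\alpha}P(t^{-1/\alpha}x)$, and $\omega$ is a renormalized
solution with drift $u$ and datum $\omega_0$. For $1\le r<p$,
\[
u\in C([0,\infty);L^2_\loc),\quad u(0)=u_0,\qquad
\omega\in C([0,\infty);L^r_\loc),\quad \omega(0)=\omega_0.
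\]
For all $t,\lambda>0$ we have
$|\{\pm\omega(t)>\lambda\}|=|\{\pm\omega_0>\lambda\}|$, so that
\[
\norm{\omega(t)}_{L^{p,\infty}}=\norm{\Omega}_{L^{p,\infty}}
=\norm{\omega_0}_{L^{p,\infty}}.
\]
Finally, $\omega(t)\to\omega_0$ weak-$*$ in $L^{p,\infty}$ as
$t\downarrow0$.
\end{enumerate}
\end{theorem}

\subsection{Previous work}

Self-similar spirals were constructed by Elling \cite{E1,E2}, by Shao, Wei
and Zhang \cite{SWZ}, and by Choi \cite{ChoiSpiral}, under perturbative or
dominance conditions relative to a radial vortex. For arbitrary data we know
of two proofs.

Choi \cite[Theorem~1.2]{Choi} proved Theorem~\ref{thm:main} for
$\overline u_0\in C^1$. He first constructs profiles for the equation with
dissipation $\epsilon(-\Delta)^{\alpha/2}$. This uses a drift--diffusion
theory with singular drifts, a nonlinear maximum principle, averaging over
dilations, Kakutani's theorem and a regularity bootstrap. He then lets
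$\epsilon\to0$, and obtains renormalization from the DiPerna--Lions theory
\cite{DL} and the duality method of Crippa and Spirito \cite{CS}.

Hou, Qin, Song and Zhang \cite{HQSZ} treat all $h\in L^p(\Sph^1)$ by a more
direct method. They transport $\omega_0$ to time one along a trial
self-similar velocity, apply a mollified Biot--Savart law, and use the
Schauder--Tychonoff theorem. Their proof has two substantial parts.
\begin{enumerate}
\item[(I)] \emph{Continuity of the fixed-point map.} They prove stability of
regular Lagrangian flows by the logarithmic method of Crippa and De Lellis
\cite{CDL}, together with a global displacement estimate. They then prove
continuity of composition with the rough datum.
\item[(II)] \emph{The momentum equation.} For $a\ge\frac12$ the flux
$u\omega$ need not be locally integrable. They pass to the limit in the
symmetrized double-integral formulation of Delort and Schochet
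\cite{Delort,Schochet}. Since the total vorticity is infinite, they have to
prove both the continuity of this formulation and its equivalence with the
velocity formulation.
\end{enumerate}

\subsection{What is new}

The theorem is due to \cite{Choi,HQSZ}; our contribution is the proof. We
keep the idea of \cite{HQSZ} of applying Schauder--Tychonoff to the
transported profile. The critical spaces and the recovery of the pressure
are as in \cite{Choi}.

The new step is the choice of approximation, and it removes part (II). Let
$\Theta_V$ be the result of transporting $\omega_0$ to time one along the
self-similar drift with profile $V$. We solve
\[
U_k=K*\beta_k(\Theta_{U_k}),\qquad \beta_k(s)=k\tanh(s/k).
\]
When the Biot--Savart law is mollified, the transported scalar is no longer
the curl of its drift, and symmetrization is used to handle this mismatch.
Here there is no mismatch, because a function of a transported scalar is
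again transported. So $\curl U_k$ is bounded and its drift is $U_k$ itself.
The nonlinear term is then \emph{exactly} $\curl\diver(U_k\otimes U_k)$, and
local $L^2$ convergence of $U_k$ is enough to pass to the limit for every
$a\in(0,1)$. Truncation breaks the scaling, but this only changes a term of
order zero.

We also replace part (I) by a few lines, using a device from \cite{DL}: if
$g_n$ and $g_n^2$ converge weakly to $g$ and $g^2$, then $g_n$ converges
strongly.

Beyond basic real analysis, we use the theorems of Schauder--Tychonoff and
Rellich, the classical bounds \eqref{eq:BS} and \eqref{eq:Riesz}, and the
DiPerna--Lions theorem for \emph{bounded} solutions of a linear transport
equation. The short standard proof of the last result is reproduced in the
appendix. No result of \cite{Choi} or \cite{HQSZ} is used.
Section~\ref{sec:example}, which is not part of the proof, shows that a
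fixed point of the untruncated map need not solve the Euler equations.

\section{Standard tools}

For $1<s<\infty$ the quasi-norm of $L^{s,\infty}$ is equivalent to the norm
\[
\norm f_{(s)}=\sup_E\,|E|^{\frac1s-1}\int_E|f|,
\]
where $E$ ranges over bounded sets of positive measure. Also,
$L^{s,\infty}$ embeds continuously in $L^r_\loc$ for $1\le r<s$. Vitali's
convergence theorem therefore gives
\begin{equation}\label{eq:Vitali}
f_n\to f\ \text{a.e.},\quad \sup_n\norm{f_n}_{L^{p,\infty}}<\infty
\quad\Longrightarrow\quad f_n\to f\ \text{in }L^r_\loc\ \text{for }1\le r<p.
\end{equation}
We use the Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities
\cite[Chapters II and V]{Stein}, extended to weak spaces by interpolation
\cite[\S1.4]{Grafakos}. If $f\in L^{p,\infty}$, then
\begin{equation}\label{eq:BS}
\diver(K*f)=0,\quad \curl(K*f)=f,\quad
\norm{K*f}_{(q)}+\norm{\nabla(K*f)}_{(p)}\le C_a\norm f_{L^{p,\infty}}.
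\end{equation}
If $f\in L^{s,\infty}$ with $1<s<\infty$, and $R_i$ are the Riesz
transforms, then
\begin{equation}\label{eq:Riesz}
R_iR_jf\in L^{s,\infty},\qquad -\Delta R_iR_jf=\partial_i\partial_jf.
\end{equation}

\begin{theorem}[DiPerna--Lions {\cite[Section II]{DL}}]\label{thm:DL}
Let $b$ be a divergence-free field on $(0,\infty)\times\R^2$. Assume that
$b\in L^\infty_tL^1_x+L^\infty_{t,x}$ and that, for some $r>1$,
$b\in L^\infty_tW^{1,r}(B)$ for every ball $B$. For each $g_0\in L^\infty$,
equation \eqref{eq:transport} has exactly one bounded solution $g$. It lies
in $C([0,\infty);L^2_\loc)$, and $g(0)=g_0$. For every $\gamma\in C^1(\R)$,
$\gamma(g)$ is the solution with datum $\gamma(g_0)$. If $\gamma\ge0$, then
$\int\gamma(g(t))=\int\gamma(g_0)$ in $[0,\infty]$ for all $t\ge0$.
\end{theorem}

\begin{lemma}[Liouville]\label{lem:Liouville}
Suppose each component of a vector distribution $F$ is a finite sum of terms
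$f$, $\partial_jf$ or $y\cdot\nabla f$, where each $f$ lies in some
$L^{s,\infty}$ with $1<s<\infty$. If $\diver F=\curl F=0$, then $F=0$.
\end{lemma}

\begin{proof}
The components of $F$ are harmonic. Take a radial $\rho\in C_c^\infty(B_1)$
of integral one and put $\phi_R=R^{-2}\rho((\cdot-y_0)/R)$. The mean value
property gives $F(y_0)=\langle F,\phi_R\rangle$. As $R\to\infty$, the
functions $\phi_R$, $\nabla\phi_R$ and $\diver(y\phi_R)$ are uniformly
$O(R^{-2})$. So each term contributes at most
$CR^{-2}\int_{B_R(y_0)}|f|=O(R^{-2/s})$.
\end{proof}

\paragraph{The data.}
In polar coordinates,
$|\{|\omega_0|>\lambda\}|=\frac12\lambda^{-p}\norm h_{L^p}^p$. Hence
$M:=\norm{\omega_0}_{L^{p,\infty}}$ is finite. To justify the words ``in
particular'' in Theorem~\ref{thm:main}, let $u_0$ be $C^1$, divergence-free
and $(-a)$-homogeneous on $\R^2\setminus\{0\}$. Its distributional gradient
on $\R^2$ is the pointwise one, because the boundary terms on
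$\partial B_\epsilon$ are $O(\epsilon^{1-a})$. So $\diver u_0=0$ on $\R^2$,
and $\omega_0=\curl u_0$ has the stated form with $h$ continuous. Since
$u_0\in L^{q,\infty}$, Lemma~\ref{lem:Liouville} gives $u_0=K*\omega_0$.

\paragraph{The trial velocities.}
Give the set
\[
\V=\bigl\{V\in W^{1,1}_\loc(\R^2;\R^2):\ \diver V=0,\ \
\norm V_{(q)}+\norm{\nabla V}_{(p)}\le C_aM\bigr\}
\]
the topology of the Fr\'echet space $L^2_\loc$. It is convex and invariant
under the dilations $V\mapsto\lambda^aV(\lambda\,\cdot)$. By \eqref{eq:BS},
it contains $K*f$ whenever $\norm f_{L^{p,\infty}}\le M$. In particular
$u_0\in\V$.

\begin{lemma}\label{lem:compact}
The set $\V$ is compact. If $V_n,V\in\V$ and $\curl V_n\to\curl V$ in
$L^1_\loc$, then $V_n\to V$ in $\V$.
\end{lemma}

\begin{proof}
Fix $1<r<p$. For every ball $B$, the set $\V$ is bounded in $W^{1,r}(B)$,
which embeds compactly in $L^2(B)$. So every sequence in $\V$ has a
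subsequence converging in $L^2_\loc$ and weakly in $W^{1,r}_\loc$. The limit
lies in $\V$, because $f\mapsto\int_E|f|$ is weakly lower semicontinuous.
For the second claim, any limit point $W\in\V$ of $(V_n)$ has
$\curl W=\curl V$. Thus $W=V$ by Lemma~\ref{lem:Liouville}.
\end{proof}

\section{Transport by a given self-similar drift}

For $V\in\V$ put
\[
b_V(t,x)=t^{-a/\alpha}V(t^{-1/\alpha}x).
\]
Then $b_V(t)\in\V$ for all $t>0$. Since $L^{q,\infty}\subset L^1+L^\infty$
(split at height one), Theorem~\ref{thm:DL} applies to $b_V$.

\begin{proposition}\label{prop:linear}
For each $V\in\V$ there is a unique renormalized solution $\theta_V$ with
drift $b_V$ and datum $\omega_0$. It has the following properties.
\begin{enumerate}
\item[(i)] $\theta_V\in C([0,\infty);L^r_\loc)$ for $1\le r<p$, and
$\theta_V(0)=\omega_0$. For all $t,\lambda>0$,
\[
|\{\pm\theta_V(t)>\lambda\}|=|\{\pm\omega_0>\lambda\}|.
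\]
\item[(ii)] $\theta_V(t,x)=t^{-1}\Theta_V(t^{-1/\alpha}x)$, where
$\Theta_V:=\theta_V(1)$ satisfies $\norm{\Theta_V}_{L^{p,\infty}}=M$.
\item[(iii)] The map $V\mapsto\Theta_V$ is continuous from $\V$ to
$L^1_\loc$.
\item[(iv)] If $\beta\in C^1(\R)$ and $\beta,\beta'$ are bounded, then, in
distributions,
\begin{equation}\label{eq:stationary}
\diver\bigl(V\beta(\Theta_V)\bigr)
=\frac1\alpha\,y\cdot\nabla\bigl(\beta(\Theta_V)\bigr)
+\Theta_V\,\beta'(\Theta_V).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Existence, uniqueness and (i).} Let $g$ be the bounded solution with
datum $g_0=\tanh\omega_0$. Any renormalized solution $\theta$ satisfies
$\tanh\theta=g$, so there is at most one.

In Theorem~\ref{thm:DL}, let $\gamma$ increase to the indicator function of
$(\lambda,\infty)$ or of $(-\infty,-\lambda)$. This gives
$|\{\pm g(t)>\lambda\}|=|\{\pm g_0>\lambda\}|$ for $\lambda>0$. Letting
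$\lambda\uparrow1$ shows that $|g(t)|<1$ a.e. Hence $\theta=\artanh g$ is
well defined and has the distribution stated in (i). If $t_n\to t$, then
along a subsequence $g(t_n)\to g(t)$ a.e., and so
$\theta(t_n)\to\theta(t)$ in $L^r_\loc$ by \eqref{eq:Vitali}. This proves
the continuity in (i).

Now let $\beta\in C^1(\R)$ be bounded. On $(-1,1)$, the function
$\beta\circ\artanh$ is a pointwise limit of uniformly bounded functions
$\gamma_j\in C_c^1((-1,1))$. Each $\gamma_j(g)$ solves \eqref{eq:transport}
with datum $\gamma_j(g_0)$. By dominated convergence, $\beta(\theta)$ solves
it with datum $\beta(\omega_0)$.

\smallskip
\emph{(ii)} For $\lambda>0$ we have
$\lambda^ab_V(\lambda^\alpha t,\lambda x)=b_V(t,x)$ and
$\lambda^\alpha\omega_0(\lambda x)=\omega_0(x)$. So
$\lambda^\alpha\theta_V(\lambda^\alpha t,\lambda x)$ is a renormalized
solution with the same drift and datum. By uniqueness and continuity in
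time, it equals $\theta_V$ at every time. Take $\lambda=t^{-1/\alpha}$. The
value of the quasi-norm follows from (i).

\smallskip
\emph{(iii)} Let $V_n\to V$ in $\V$. Then $b_{V_n}(t)\to b_V(t)$ in $\V$ for
each $t>0$. Since $\V$ is bounded in $L^2_\loc$, dominated convergence gives
$b_{V_n}\to b_V$ in $L^1_\loc([0,\infty)\times\R^2)$. Put
$g_n=\tanh\theta_{V_n}$ and $g=\tanh\theta_V$. Every weak-$*$ limit point of
$(g_n)$ in $L^\infty_{t,x}$ solves \eqref{eq:transport} with drift $b_V$ and
datum $g_0$. By uniqueness, $g_n\to g$ weak-$*$. The same argument with
datum $g_0^2$ gives $g_n^2\to g^2$ weak-$*$. Expanding $(g_n-g)^2$ shows
that $g_n\to g$ in $L^2_\loc([0,\infty)\times\R^2)$.

Along a subsequence, therefore, $\theta_{V_n}\to\theta_V$ a.e.\ in
space-time. By Fubini's theorem this convergence holds a.e.\ in space at
some time $t>0$. By (ii), $\Theta_{V_n}\to\Theta_V$ a.e., and by
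\eqref{eq:Vitali} also in $L^1_\loc$. The argument applies to every
subsequence, so the whole sequence converges.

\smallskip
\emph{(iv)} For $\phi\in C_c^\infty(\R^2)$ and $t>0$, put
\[
m(t)=\int\beta(\theta_V(t))\,\phi\,dx
=t^{2/\alpha}\int\beta\bigl(\Theta_V(y)/t\bigr)\,\phi(t^{1/\alpha}y)\,dy.
\]
By \eqref{eq:transport},
$m'(t)=\int\beta(\theta_V(t))\,b_V(t)\cdot\nabla\phi\,dx$ in distributions.
This holds at every $t>0$, since $m$ and the right side are continuous. Now
differentiate the second formula for $m$ at $t=1$, which is allowed because
$\Theta_V\in L^1_\loc$. We get
\[
\int\beta(\Theta_V)\,V\cdot\nabla\phi\,dy
=\frac1\alpha\int\beta(\Theta_V)\diver(y\phi)\,dy
-\int\Theta_V\beta'(\Theta_V)\,\phi\,dy,
\]
which is \eqref{eq:stationary}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

For $k\in\mathbb N$ let $\beta_k(s)=k\tanh(s/k)$. Then
$|\beta_k(s)|\le\min(|s|,k)$ and $0\le\beta_k'\le1$. As $k\to\infty$, both
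$\beta_k(s)$ and $s\beta_k'(s)$ tend to $s$, locally uniformly in $s$.

\paragraph{Step 1. The truncated fixed point.}
Consider the map
\[
V\longmapsto K*\beta_k(\Theta_V).
\]
It sends $\V$ into $\V$, because
$\norm{\beta_k(\Theta_V)}_{L^{p,\infty}}\le M$. It is continuous by
Proposition~\ref{prop:linear}(iii) and Lemma~\ref{lem:compact}, because
$\beta_k$ is Lipschitz. The Schauder--Tychonoff theorem states that a
continuous self-map of a nonempty compact convex subset of a Hausdorff
locally convex space has a fixed point. So there is $U_k\in\V$ with
\[
\curl U_k=\beta_k(\Theta_k),\qquad\text{where }\Theta_k:=\Theta_{U_k}.
\]

\paragraph{Step 2. Its equation.}
Every smooth divergence-free planar field $W$ satisfies
\[
\curl\diver(W\otimes W)=\diver(W\curl W).
\]
By mollification, this identity remains true when $W$ and $\curl W$ are only
in $L^2_\loc$. It therefore applies to $U_k$, whose curl is bounded. Taking
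$V=U_k$ and $\beta=\beta_k$ in \eqref{eq:stationary}, we obtain
\begin{equation}\label{eq:key}
\curl\diver(U_k\otimes U_k)
=\frac1\alpha\,y\cdot\nabla\bigl(\beta_k(\Theta_k)\bigr)
+\Theta_k\,\beta_k'(\Theta_k).
\end{equation}

\paragraph{Step 3. The limit.}
Along a subsequence, $U_k\to U$ in $\V$. Hence
$U_k\otimes U_k\to U\otimes U$ in $L^1_\loc$. By
Proposition~\ref{prop:linear}(iii), $\Theta_k\to\Omega:=\Theta_U$ in
$L^1_\loc$, and a.e.\ along a further subsequence. Then $\beta_k(\Theta_k)$
and $\Theta_k\beta_k'(\Theta_k)$ both tend to $\Omega$ a.e. Both are at most
$|\Theta_k|$ in absolute value, so by \eqref{eq:Vitali} they converge in
$L^1_\loc$. Passing to the limit in Step~1 and in \eqref{eq:key} gives
\begin{equation}\label{eq:limit}
\curl U=\Omega=\Theta_U,\qquad
\curl\diver(U\otimes U)=\frac1\alpha\,y\cdot\nabla\Omega+\Omega.
\end{equation}

\paragraph{Step 4. Proof of (a).}
The field $U$ is divergence-free and has the stated bounds, because
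$U\in\V$. In particular $U\otimes U\in L^{1/a,\infty}$. As $1/a>1$,
\eqref{eq:Riesz} gives $P:=\sum_{i,j}R_iR_j(U_iU_j)\in L^{1/a,\infty}$.

Let $F$ be the left side of the first equation in \eqref{eq:profile}. Then
$\diver F=0$, by \eqref{eq:Riesz} and $\diver U=0$. Since
$\curl(aU+y\cdot\nabla U)=\alpha\Omega+y\cdot\nabla\Omega$, equation
\eqref{eq:limit} says that $\curl F=0$. Lemma~\ref{lem:Liouville} gives
$F=0$.

\paragraph{Step 5. Proof of (b).}
By definition $u=b_U$. By \eqref{eq:limit} and
Proposition~\ref{prop:linear}(ii), $\omega=\curl u=\theta_U$. So
Proposition~\ref{prop:linear} shows that $\omega$ is renormalized, that it
is continuous in $L^r_\loc$ with $\omega(0)=\omega_0$, and that its
distribution is conserved. The weak-$*$ convergence follows from the
convergence in $L^1_\loc$ and the bound in $L^{p,\infty}$, since bounded
compactly supported functions are dense in the predual $L^{p',1}$.

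Set $u(0)=u_0$. Then $u(t)\in\V$ and $\curl u(t)=\omega(t)$ for all $t\ge0$.
Lemma~\ref{lem:compact} therefore gives $u\in C([0,\infty);L^2_\loc)$.

Finally, put $\Pi(t,x)=t^{-2a/\alpha}P(t^{-1/\alpha}x)$. The smooth change
of variables $y=t^{-1/\alpha}x$ turns \eqref{eq:profile} into
\[
\partial_tu+\diver(u\otimes u)+\nabla\Pi=0
\quad\text{in distributions on }(0,\infty)\times\R^2.
\]
Test this with $\chi(t/\delta)\varphi$, where $\varphi$ is as in
\eqref{eq:weakEuler} and $\chi$ is smooth, vanishes near $0$, and equals $1$
on $[1,\infty)$. Letting $\delta\downarrow0$ and using the continuity of $u$
at $t=0$ gives \eqref{eq:weakEuler}. \qed

\section{Why an approximation is needed}\label{sec:example}

The untruncated map $V\mapsto K*\Theta_V$ is also a continuous self-map of
$\V$, so one might hope to take any of its fixed points. The following
example shows that this fails at $a=\frac12$. The flow appears in the
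classification of Luo and Shvydkoy \cite{LS}, as a steady solution on
$\R^2\setminus\{0\}$.

Let $a=\frac12$ and $0<\kappa<1$, and put
\[
\Psi=(|x|+\kappa x_1)^{1/2},\qquad u_0=\nabla^\perp\Psi,\qquad
\omega_0=\Delta\Psi=\tfrac14(1-\kappa^2)\Psi^{-3}.
\]
For bounded $\beta\in C^1(\R)$ we have
$\beta(\omega_0)u_0=\nabla^\perp(G(\Psi))$ with $G$ Lipschitz, so this field
is divergence-free on $\R^2$. Since $b_{u_0}=u_0$, it follows that
$\theta_{u_0}(t)=\omega_0$ for all $t$. Thus $u_0=K*\Theta_{u_0}$.

The tensor $T=u_0\otimes u_0-(4|x|)^{-1}I$ is $(-1)$-homogeneous, and it is
divergence-free away from the origin. So $\diver T=c\,\delta_0$ with
$c=\int_{\Sph^1}Tn$. On the unit circle,
$u_0=(-\sin\vartheta,\ \kappa+\cos\vartheta)/(2\Psi)$, and hence
\[
c_1=-\frac\kappa4\int_0^{2\pi}
\frac{\sin^2\vartheta}{1+\kappa\cos\vartheta}\,d\vartheta\ne0.
\]
The point force $c\,\delta_0$ is not a gradient, and
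$au_0+y\cdot\nabla u_0=0$. So the fixed point $U=u_0$ does not satisfy
\eqref{eq:profile} for any $P$. Equation \eqref{eq:key} is what excludes
such forces in our construction.

\appendix
\section{Proof of Theorem \ref{thm:DL}}

This is the argument of DiPerna and Lions \cite{DL}, included for
completeness.

\emph{Existence.} Extend $b$ by zero to $t<0$ and mollify it in $(t,x)$. The
resulting fields are smooth, bounded, Lipschitz and divergence-free, and
they converge to $b$ in $L^1_\loc$. The classical method of characteristics
gives solutions bounded by $\norm{g_0}_{L^\infty}$. Any weak-$*$ limit of
these solves \eqref{eq:transport}.

\emph{Chain rule and continuity.} Let $g$ be any bounded solution. After
changing $g$ on a null set of times, \eqref{eq:transport} is equivalent to
\begin{equation}\label{eq:integrated}
\int g(t)\phi\,dx=\int g_0\phi\,dx
+\int_0^t\!\!\int g\,b\cdot\nabla\phi\,dx\,ds
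\qquad\text{for all }t\ge0,\ \phi\in C_c^\infty(\R^2).
\end{equation}
Let $g_\epsilon=\rho_\epsilon*g$, where $\rho_\epsilon$ is a standard
mollifier in $x$ and $\epsilon<1$. By \eqref{eq:integrated}, $g_\epsilon$ is
Lipschitz in $(t,x)$. Using $\diver b=0$, we find
\[
\partial_tg_\epsilon+b\cdot\nabla g_\epsilon=e_\epsilon
:=\int\nabla\rho_\epsilon(z)\cdot\bigl(b(t,x)-b(t,x-z)\bigr)
\bigl(g(t,x-z)-g(t,x)\bigr)\,dz.
\]
With $Q_R=(0,R)\times B_R$, H\"older's inequality gives
\[
\norm{e_\epsilon}_{L^1(Q_R)}\le C\norm{\nabla b}_{L^r(Q_{R+1})}
\sup_{|z|\le\epsilon}\norm{g(\cdot,\cdot-z)-g}_{L^{r'}(Q_R)}
\longrightarrow0.
\]
Multiply the equation by $\gamma'(g_\epsilon)\phi$, integrate over
$(0,t)\times\R^2$, and let $\epsilon\to0$. This shows that $\gamma(g)$
satisfies \eqref{eq:integrated} with datum $\gamma(g_0)$, at every $t$. In
particular, both $g(t)$ and $g(t)^2$ are weak-$*$ continuous in $t$. Hence
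$g\in C([0,\infty);L^2_\loc)$, and $g(0)=g_0$.

\emph{Conservation and uniqueness.} Let $\gamma\ge0$ and
$\phi_R=\exp(-\sqrt{1+|x|^2}/R)$. By a cutoff argument, $\phi_R$ is
admissible in \eqref{eq:integrated}. Put
$m_R(t)=1+\int\gamma(g(t))\phi_R$. We have
$|\nabla\phi_R|\le\phi_R/R\le1/R$, the function $\gamma(g)$ is bounded, and
$b\in L^\infty_tL^1_x+L^\infty_{t,x}$. Therefore $|m_R'|\le Cm_R/R$, with
$C$ independent of $R$, and so
\[
e^{-Ct/R}m_R(0)\le m_R(t)\le e^{Ct/R}m_R(0).
\]
As $R\to\infty$, monotone convergence gives
$\int\gamma(g(t))=\int\gamma(g_0)$. Applying this with $\gamma(s)=s^2$ to
the difference of two solutions with the same datum proves uniqueness. \qed

\end{document}
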